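# A compactness proof for the 2D Taylor–Couette flow of the Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Wang and Wang constructed the steady flow of a rarefied gas between two coaxial, diffusely reflecting cylinders in slow relative rotation, and proved that it is exponentially stable. We give a short proof of both results for all cutoff hard potentials, with an explicit range of polynomial velocity weights. Since there is only one space variable, one integration by parts shows that velocity averages are equicontinuous up to the walls. The linearized steady problem is then solved by the Fredholm alternative, and the $H$-theorem is needed only for cylinders at rest. The same integration by parts, in a moving frame, gives stability. No approximate systems, stochastic cycles or macroscopic estimates are used.

## 1. Introduction

### 1.1. Background

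Boundary data out of equilibrium drive a gas into a non-Maxwellian steady state. For the Boltzmann equation with diffuse reflection and weak forcing, such states were constructed by Guiraud [17] in convex domains and by Esposito, Guo, Kim and Marra [14] in general bounded domains. Arkeryd and Nouri [2] studied rotating cylinders in the hydrodynamic regime, and Duan, Liu and Yang [12] treated plane Couette flow.

Duan, Wang and Wang [13] proved existence and stability of the Taylor–Couette flow at finite Knudsen number. Their proof combines Caflisch's decomposition [6] with Guo's $L^2$–$L^\infty$ method [18]. It requires a two-parameter approximation, stochastic cycles, an iterated Duhamel formula, and a test function for each of the five macroscopic quantities. For the plane problem, Chang and Zhong [10] recently replaced the stochastic cycles by a contraction property of the wall fluxes. Their proof retains the approximation and the macroscopic estimates.

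Here the two theorems of [13] are proved without these tools. For the steady problem we return to the Fredholm alternative. It was used for prescribed inflow by Cercignani and Palczewski [9] in a slab, and by Chen, Hsia and Kawagoe [11] in convex domains, by showing that a power of an integral operator is compact. We read compactness directly from the differential equation. This is insensitive to curvature and shear, and it also covers the wall fluxes.

### 1.2. Reformulation of problem

Let $\Omega=\{x\in\mathbb R^2:r_1<|x|<1\}$, with $0<r_1<1$ and outward normal $n$, and let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ on $\mathbb R^3$. The steady problem is

$$
\begin{cases}
v_1\partial_{x_1}F+v_2\partial_{x_2}F=Q(F,F),\qquad \displaystyle\int_\Omega\int_{\mathbb R^3}F\,dv\,dx=M_0,\\[2mm]
F(x,v)=\sqrt{2\pi}\,\mu(v-\mathfrak u(x))\displaystyle\int_{u\cdot n>0}F(x,u)\,(u\cdot n)\,du\quad (x\in\partial\Omega,\ v\cdot n<0).
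\end{cases}\tag{1.1}
$$

The wall velocity is $\mathfrak u=\alpha(-x_2,x_1,0)$ on $|x|=1$ and $\mathfrak u=0$ on $|x|=r_1$. The collision operator is

$$
Q(F_1,F_2)=\int_{\mathbb R^3}\int_{\mathbb S^2}|v-v_*|^\gamma B_0(\cos\theta)\,[F_1(v_*')F_2(v')-F_1(v_*)F_2(v)]\,d\omega\,dv_*=:Q_+-Q_-,
$$

where $v'=v+[(v_*-v)\cdot\omega]\omega$, $v_*'=v+v_*-v'$, and $\theta$ is the angle between $\omega$ and $v-v_*$. The Knudsen number is absorbed in $B_0$. We assume

$$
0\le\gamma\le1,\qquad 0\le B_0(\cos\theta)\le b_1|\cos\theta|,\qquad b_0:=\int_{\mathbb S^2}B_0\,d\omega>0.
$$

We use the variables of [13]. Put $\eta=1-|x|$ and $\eta_1=1-r_1$, and let $(v_\eta,v_\phi,v_z)$ be the components of $-v$ in the cylindrical frame. For a rotation-invariant $F$, the transport operator becomes

$$
v_\eta\partial_\eta-\frac1{1-\eta}\big(v_\phi^2\partial_{v_\eta}-v_\eta v_\phi\partial_{v_\phi}\big).
$$

The substitution $F=G(\eta,v_\eta,v_\phi+\mathfrak u_\phi,v_z)$, with $\mathfrak u_\phi=\alpha(\eta_1-\eta)/\eta_1$, brings both walls to rest. From now on $v=(v_\eta,v_\phi,v_z)$ is the velocity argument of $G$. Let $\gamma_+$ and $\gamma_-$ be the outgoing and incoming parts of $\{0,\eta_1\}\times\mathbb R^3$, and at each wall set

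$$
\Phi f=\int_{\rm out}|v_\eta|f\,dv,\qquad P_\gamma f=\sqrt{2\pi}\,\mu\,\Phi f .
$$

Then (1.1) becomes

$$
DG=Q(G,G),\qquad G=P_\gamma G\ \text{ on }\gamma_-,\qquad m(G):=\int_0^{\eta_1}\!\!\int_{\mathbb R^3}(1-\eta)G\,dv\,d\eta=\frac{M_0}{2\pi},\tag{1.2}
$$

where

$$
D=D_\alpha=v_\eta\partial_\eta-\frac{\alpha}{\eta_1}v_\eta\partial_{v_\phi}-\frac1{1-\eta}\big(p^2\partial_{v_\eta}-v_\eta p\,\partial_{v_\phi}\big),\qquad p=v_\phi-\iota\,\mathfrak u_\phi,\tag{1.3}
$$

and $\iota=1$.

The reduced equation in [13, Section 1.2] is (1.2) with $\iota=0$: the curvature terms are not shifted there. The two operators differ by first-order terms of size $\alpha$. We therefore treat $\iota=0$ and $\iota=1$ together, which covers both the physical problem and the reduced problem of [13].

### 1.3. Asymptotic analysis

Let $\rho=M_0/(2\pi m(\mu))$, so that $\rho\mu$ solves (1.2) when $\alpha=0$. Define

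$$
\mathcal Lf=-\rho[Q(\mu,f)+Q(f,\mu)]=\nu f-\mathcal Kf,\qquad \nu f=\rho\,Q_-(\mu,f),
$$

and put $K=\mu^{-1/2}\mathcal K\mu^{1/2}$ and $\mathbf L=\nu-K$. Let $\chi(v)\in[0,1]$ be a smooth cutoff, equal to $1$ for $|v|\le M$ and to $0$ for $|v|\ge M+1$. Write $G=\rho\mu+\alpha f$ with $f=g_1+\sqrt\mu\,g_2$. The Caflisch system is

$$
\begin{cases}
(D+\nu)g_1+g_2D\sqrt\mu=(1-\chi)\mathcal Kg_1-\dfrac\rho\alpha D\mu+\alpha Q(f,f),& g_1|_{\gamma_-}=0,\\[2mm]
(D+\nu)g_2=Kg_2+\chi\mu^{-1/2}\mathcal Kg_1,& g_2|_{\gamma_-}=\mu^{-1/2}P_\gamma f,\\[1mm]
m(f)=0 .
\end{cases}\tag{1.4}
$$

For $\iota=0$ one has $D\mu=\frac\alpha{\eta_1}v_\eta v_\phi\mu$. Then (1.4) is the coupled system of [13, Section 1.3] with its mass condition. The factor $\rho$ is suppressed there.

### 1.4. Main results

Let $\langle v\rangle=(1+|v|^2)^{1/2}$, $W=\langle v\rangle^{-\ell}$ and $\|f\|=\operatorname{ess\,sup}|f|/W$. Fix

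$$
\ell>\ell_0:=2+8\pi b_1/b_0,
$$

and then any sufficiently large $M$. Note that $\ell_0\ge6$, with equality for hard spheres.

**Theorem 1.1.** *Let $0\le\gamma\le1$, $M_0>0$ and $\iota\in\{0,1\}$. There are $\alpha_*,\delta,C_0>0$ such that, for $0<\alpha<\alpha_*$, problem (1.2) has exactly one solution with $\|G_{st}-\rho\mu\|\le\delta$. It has the form*

$$
G_{st}=\rho\mu+\alpha(g_1+\sqrt\mu\,g_2),
$$

*where $(g_1,g_2)$ is the unique solution of (1.4) with $\|g_1\|+\|g_2\|\le C_0$.*

The second result concerns the unsteady problem

$$
(\partial_t+D)G=Q(G,G),\qquad G=P_\gamma G\ \text{ on }\gamma_-,\qquad G|_{t=0}=G_0 .\tag{1.5}
$$

**Theorem 1.2.** *After decreasing $\alpha_*$, there are $\varepsilon_0,\lambda_0,C>0$ with the following property. If $0<\alpha<\alpha_*$, $\|G_0-G_{st}\|\le\varepsilon_0$ and $m(G_0-G_{st})=0$, then (1.5) has a global solution with*

$$
\|G(t)-G_{st}\|\le Ce^{-\lambda_0t}\|G_0-G_{st}\|\qquad(t\ge0).
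$$

*It is the only solution with $\sup_t\|G(t)-G_{st}\|\le C\varepsilon_0$. If $G_0\ge0$, then $G\ge0$. Moreover, $G_{st}\ge0$.*

**Remark 1.1.** These are Theorems 1.1 and 1.2 of [13], which are stated for $\ell\gg4$. The threshold for $\ell$ is explicit here. The other constants come from compactness and are not explicit.

The proof rests on three points.

(i) Away from $v_\eta=0$ the equation can be solved for $\partial_\eta f$. Hence velocity averages are equicontinuous in $\eta$, uniformly in $\alpha$. This is an elementary one-dimensional form of velocity averaging [15]. It gives the Fredholm property. It also gives a bound uniform as $\alpha\to0$, although the shear term is not a bounded perturbation.

(ii) We never solve (1.4) as a coupled system. We solve for the sum $f$, after which $g_2$ satisfies a closed inflow problem. At $\alpha=0$ the same step shows that homogeneous solutions have Gaussian decay, so the $H$-theorem applies. This uses the smallness of $\mathcal K$ at large velocities in polynomial weights, which is known from [1, 5, 16]. We include a short proof.

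(iii) For the unsteady problem, we apply (i) in a frame moving with a single characteristic. This replaces the iterated Duhamel formula of Vidav [19] and Guo [18]. The walls are handled by the flux contraction of Chang and Zhong [10]. A proof of decay by contradiction also appears in [18].

Section 2 sets up the linearized system and Section 3 solves it in the steady case. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5. The collision estimates are proved in Appendix A.

*Notations.* The supremum in $\|f\|$ is taken over all variables of $f$, including $t$ when present. We call $f$ *bounded* if $\|f\|<\infty$, and we put $\|S\|_\nu=\|S/\nu\|$. The space $E=L^1(\mathbb R^3,W\,dv)$ has the bounded functions of $v$ as its dual. The notation $f_n\rightharpoonup f$ means that $f_n/W\to f/W$ weak-$*$ in $L^\infty$. Equations hold in distributions, and boundary conditions hold for traces. Constants never depend on $\alpha$.

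## 2. The linearized system

We study

$$
(\partial_t+D+\mathcal L)f=S,\qquad f=P_\gamma f\ \text{ on }\gamma_-,\tag{2.1}
$$

for small $\alpha\ge0$. Unless initial data are given, $t$ ranges over $(-\infty,0)$. Steady solutions are those independent of $t$. For Theorem 1.1 alone, $t$ may be deleted throughout this section.

### 2.1. The collision operator

We use the following classical facts [8].

- $\nu_0\langle v\rangle^\gamma\le\nu\le C\langle v\rangle^\gamma$ with $\nu_0>0$, and $\int Q(f,g)\,dv=0$.
- $K$ is bounded on $L^2$, and $\mathbf L$ is symmetric and non-negative.
- The null space of $\mathbf L$ is $\sqrt\mu\,\operatorname{span}\{1,v_\eta,v_\phi,v_z,|v|^2\}$.

The last fact remains true if $B_0$ vanishes for some angles. Indeed, suppose a function on the collision sphere takes equal values at almost all pairs of points whose angle lies in a given set of positive measure. Its expansion in spherical harmonics then shows that it is constant.

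Put $\overline{\mathcal K}f=\rho[Q_+(f,\mu)+Q_+(\mu,f)+Q_-(f,\mu)]$, so that $|\mathcal Kf|\le\overline{\mathcal K}|f|$. The next lemma is proved in Appendix A.

**Lemma 2.1.**

(a) *$\|Q_\pm(f,g)\|_\nu\le C\|f\|\,\|g\|$. In particular, $\overline{\mathcal K}W\le C\nu W$.*

(b) *$\mathcal Kf(v)=\int k(v,u)f(u)\,du$, where $v\mapsto k(v,\cdot)$ is continuous from $\mathbb R^3$ to $E$.*

(c) *There is $\vartheta\in(0,1)$ such that, for all large $M$,*

$$
\overline{\mathcal K}W\le\vartheta^2\nu W\quad\text{and}\quad\overline{\mathcal K}(\sqrt\mu\,W)\le\vartheta^2\nu\sqrt\mu\,W\qquad\text{for }|v|\ge M .
$$

### 2.2. Characteristics

Let $(X(s),V(s))$ be the backward characteristic of $D$ starting at $(\eta,v)$, and let $\tau\in[0,\infty]$ be its exit time. From (1.3),

$$
D\frac{|v|^2}2=v_\eta\Big(\frac{\iota\,\mathfrak u_\phi\,p}{1-\eta}-\frac{\alpha v_\phi}{\eta_1}\Big),\qquad\text{so}\qquad|D\langle v\rangle|\le C\alpha|v_\eta|.\tag{2.2}
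$$

Since $\ddot X=-p^2/(1-X)\le0$, the function $X$ is concave. Thus $\int_0^\tau|V_\eta|\,ds\le2\eta_1$, and

$$
|\langle V(s)\rangle-\langle v\rangle|\le C\alpha\qquad(0\le s<\tau).\tag{2.3}
$$

We take $\alpha$ so small that $W(V(s))\le\vartheta^{-1}W(v)$, and that $|V(s)|\ge M$ whenever $|v|\ge M+1$. Nothing more about the shape of the characteristics is needed when $\alpha>0$.

We use the standard properties of transport by a smooth vector field [3, 4]. Suppose $f$ and $(\partial_t+D)f$ are locally bounded. Then $f$ is Lipschitz along almost every characteristic, obeys the chain rule, and has traces on hypersurfaces transversal to the field. The characteristics that meet a wall with $v_\eta=0$ fill a null set.

The field $D$ is divergence free for the measure $(1-\eta)\,d\eta\,dv$. So, if $\|f\|$ and $\|(\partial_t+D)f\|_\nu$ are finite, Green's formula reads

$$
m\big((\partial_t+D)f\big)=\frac d{dt}m(f)+\Big[(1-\eta)\int v_\eta f\,dv\Big]_{\eta=0}^{\eta=\eta_1}.\tag{2.4}
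$$

The bracket vanishes if $f=P_\gamma f$ on $\gamma_-$, because $\sqrt{2\pi}\int_{v_\eta>0}v_\eta\mu\,dv=1$.

Put $\Lambda(s)=\int_0^s\nu(V(s'))\,ds'$. The unique bounded solution of $(\partial_t+D+\nu)f=S$ with $f|_{\gamma_-}=b$ is

$$
f=\mathcal TS+\mathcal Bb:=\int_0^\tau e^{-\Lambda(s)}S(t-s,X(s),V(s))\,ds+e^{-\Lambda(\tau)}b(t-\tau,X(\tau),V(\tau)),\tag{2.5}
$$

where the last term is zero if $\tau=\infty$. Since $\int_0^\tau e^{-\Lambda}\nu(V)\,ds\le1$, we have

$$
\|\mathcal TS\|\le\vartheta^{-1}\|S\|_\nu,\qquad\|\mathcal Bb\|\le\vartheta^{-1}\|b\|.
$$

### 2.3. The decomposition and the $H$-theorem

**Lemma 2.2.** *Let $A=\mathcal K$ or $A=K$. The inflow problem*

$$
(\partial_t+D+\nu)f=(1-\chi)Af+S,\qquad f|_{\gamma_-}=b,
$$

*has a unique bounded solution $f=\mathcal R_A(S,b)$, and $\|f\|\le C(\|S\|_\nu+\|b\|)$. Steady data give a steady solution.*

**Proof.** By Lemma 2.1(c), $\|\mathcal T(1-\chi)Af\|\le\vartheta\|f\|$. Apply the contraction principle to (2.5). ∎

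**Lemma 2.3.** *Let $f$ be a bounded solution of (2.1). There is exactly one decomposition $f=g_1+\sqrt\mu\,g_2$ with $g_2$ bounded and*

$$
(\partial_t+D+\nu)g_2=Kg_2+\chi\mu^{-1/2}\mathcal Kg_1,\qquad g_2|_{\gamma_-}=\mu^{-1/2}P_\gamma f.\tag{2.6}
$$

*It satisfies $\|g_1\|+\|g_2\|\le C\|f\|$ and*

$$
(\partial_t+D+\nu)g_1+g_2D\sqrt\mu=(1-\chi)\mathcal Kg_1+S,\qquad g_1|_{\gamma_-}=0.\tag{2.7}
$$

**Proof.** With $g_1=f-\sqrt\mu\,g_2$, the right side of (2.6) equals $(1-\chi)Kg_2+\chi\mu^{-1/2}\mathcal Kf$. So (2.6) says exactly that

$$
g_2=\mathcal R_K\big(\chi\mu^{-1/2}\mathcal Kf,\ \mu^{-1/2}P_\gamma f\big).
$$

Both arguments are bounded by $C\|f\|$: the first has compact support in $v$, and the second is $\sqrt{2\pi\mu}\,\Phi f$. Subtracting $\sqrt\mu$ times (2.6) from (2.1) gives (2.7). ∎

**Lemma 2.4.** *Let $\alpha=0$, and let $f$ be a bounded solution of (2.1) with $S=0$ and $m(f)=0$. Then $g=f/\sqrt\mu$ satisfies $\|g\|\le C\|f\|$ and*

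$$
\frac12\frac d{dt}m(g^2)+m(g\mathbf Lg)\le0.\tag{2.8}
$$

*If $m(g\mathbf Lg)=0$ for almost every $t$, then $f=0$. In particular, $f=0$ if $f$ is steady.*

**Proof.** Since $D_0\mu=0$, (2.7) and Lemma 2.2 give $g_1=0$. Thus $g=g_2$ is bounded, and $(\partial_t+D_0+\mathbf L)g=0$. At each wall, the Cauchy–Schwarz inequality gives

$$
\int_{\rm in}|v_\eta|g^2\,dv=\sqrt{2\pi}\,(\Phi f)^2\le\int_{\rm out}|v_\eta|g^2\,dv .
$$

Now (2.4), applied to $g^2$, yields (2.8).

Suppose that $m(g\mathbf Lg)=0$. Then $\mathbf Lg=0$, so $f/\mu$ is a polynomial in $v$ and is constant along characteristics. For $\alpha=0$ these are straight lines in the annulus, and almost all of them come from a wall. There $f/\mu=\sqrt{2\pi}\,\Phi f$. Hence $f/\mu$ belongs to $L^\infty$, and the polynomial reduces to its constant term $c(t,\eta)$.

The equation $\partial_tc+v_\eta\partial_\eta c=0$ holds for almost every $v$, so $c$ is constant. Finally, $m(f)=0$ gives $c=0$. ∎

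## 3. A priori estimate and existence for the steady linearized system

All functions in this section and the next are independent of $t$.

**Lemma 3.1.** *Suppose that $0\le\alpha_n\le1$ and $\|f_n\|+\|D_{\alpha_n}f_n\|_\nu\le C$. Then there is a bounded $f$ such that, along a subsequence,*

$$
\sup_{0\le\eta\le\eta_1}\Big|\int(f_n-f)(\eta,v)\,\varphi(v)\,dv\Big|\to0\tag{3.1}
$$

*uniformly for $\varphi$ in compact subsets of $E$. In particular,*

$$
\|\chi\mathcal K(f_n-f)\|\to0,\qquad\Phi f_n\to\Phi f,\qquad m(f_n)\to m(f).\tag{3.2}
$$

**Proof.** Write $D_{\alpha_n}=v_\eta\partial_\eta+H_n\cdot\nabla_v$. The fields $H_n$ are locally bounded in $C^1$, uniformly in $n$. For $\varphi\in C_c^\infty(\{v_\eta\ne0\})$,

$$
\frac d{d\eta}\int f_n\varphi\,dv=\int\frac{\varphi}{v_\eta}D_{\alpha_n}f_n\,dv+\int f_n\operatorname{div}_v\Big(\frac{\varphi H_n}{v_\eta}\Big)dv .
$$

The right side is bounded uniformly in $n$ and $\eta$. Such $\varphi$ are dense in $E$, so the functions $\eta\mapsto\int f_n\varphi\,dv$ are equicontinuous on $[0,\eta_1]$ for every $\varphi\in E$.

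The Arzelà–Ascoli theorem and a diagonal argument give (3.1) for each $\varphi$. Since the $f_n$ are uniformly bounded, the convergence is uniform on compact sets of $\varphi$. For (3.2), take $\varphi=k(v,\cdot)$ with $|v|\le M+1$, which form a compact set by Lemma 2.1(b). Then take $\varphi=|v_\eta|\mathbf 1_{\pm v_\eta>0}$ and $\varphi=1$. ∎

**Lemma 3.2.** *For small $\alpha$, every bounded steady solution of (2.1) with $m(f)=0$ satisfies $\|f\|\le C\|S\|_\nu$.*

**Proof.** Otherwise there are $\alpha_n\to0$ and solutions with $m(f_n)=0$, $\|f_n\|=1$ and $\|S_n\|_\nu\to0$. By the equation, Lemma 3.1 applies. The limit $f$ solves (2.1) with $\alpha=0$ and $S=0$, and $m(f)=0$. So $f=0$ by Lemma 2.4.

But $f_n=\mathcal R_{\mathcal K}(\chi\mathcal Kf_n+S_n,P_\gamma f_n)$. Lemma 2.2 and (3.2) therefore give

$$
1=\|f_n\|\le C\big(\|\chi\mathcal Kf_n\|+\|S_n\|_\nu+|\Phi f_n|\big)\to0,
$$

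a contradiction. ∎

**Lemma 3.3.** *Let $\alpha$ be small, $\|S\|_\nu<\infty$ and $m(S)=0$. Then (2.1) has a unique bounded steady solution $f=\mathcal GS$ with $m(f)=0$, and $\|\mathcal GS\|\le C\|S\|_\nu$.*

**Proof.** Let $Z$ be the Banach space with norm $\|f\|+\|Df\|_\nu$. By Lemma 2.2 and its equation, $\mathcal R_{\mathcal K}$ maps boundedly into $Z$. By (3.2), with $\alpha_n=\alpha$, the operator

$$
\mathcal Cf=\mathcal R_{\mathcal K}\big(\chi\mathcal Kf-m(f)\mu,\ P_\gamma f\big)
$$

is compact on $Z$. The equation $(I-\mathcal C)f=\mathcal R_{\mathcal K}(S,0)$ is equivalent to

$$
(D+\mathcal L)f+m(f)\mu=S,\qquad f=P_\gamma f\ \text{ on }\gamma_- .
$$

Applying $m$ and using (2.4) gives $m(f)\,m(\mu)=m(S)=0$. So any solution has zero mass and solves (2.1).

Taking $S=0$, Lemma 3.2 shows that $I-\mathcal C$ is injective. By the Fredholm alternative it is onto. Uniqueness and the bound follow from Lemma 3.2. ∎

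## 4. Existence for the nonlinear system: Proof of Theorem 1.1

By (2.2), $\|D\mu\|_\nu\le C\alpha$. By (2.4), $m(D\mu)=0$. Also $m(Q(h,h))=0$. Hence a bounded function $G=\rho\mu+h$ solves (1.2) if and only if

$$
h=\Psi(h):=\mathcal G\big(Q(h,h)-\rho D\mu\big).
$$

Lemmas 2.1(a) and 3.3 give a constant $C_1$ with

$$
\|\Psi(h)\|\le C_1(\|h\|^2+\alpha),\qquad\|\Psi(h)-\Psi(\tilde h)\|\le C_1(\|h\|+\|\tilde h\|)\|h-\tilde h\| .
$$

Let $\delta=1/(4C_1)$ and $C_1\alpha\le\delta/2$. Then $\Psi$ is a contraction of the ball $\|h\|\le\delta$. Its unique fixed point satisfies $\|h\|\le2C_1\alpha$. This defines $G_{st}$.

The function $f=h/\alpha$ solves (2.1) with $S=\alpha Q(f,f)-\rho\alpha^{-1}D\mu$, and $\|f\|\le2C_1$. Lemma 2.3 splits it into a solution of (1.4) with $\|g_1\|+\|g_2\|\le C_0$.

Conversely, decrease $\alpha_*$ so that $C_0\alpha_*\le\delta$, and let $(g_1,g_2)$ be any solution of (1.4) with this bound. Adding $\sqrt\mu$ times the second equation to the first shows that $\rho\mu+\alpha(g_1+\sqrt\mu\,g_2)$ solves (1.2). It lies within $\delta$ of $\rho\mu$, so it equals $G_{st}$. The uniqueness in Lemma 2.3 then determines the pair. ∎

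## 5. Unsteady problem

### 5.1. Local-in-time existence

For $a=(a_0(t),a_{\eta_1}(t))$, one function for each wall, put $\mathcal Ea=\mathcal B(\sqrt{2\pi}\,\mu a)$. The following observation is the flux contraction of [10], in the present geometry.

**Lemma 5.1.** *There is $q<1$ such that $|\Phi\mathcal Ea|_\infty\le q|a|_\infty$ for all small $\alpha$.*

**Proof.** By (2.3), $\mu(V(\tau))\le e^{C\alpha\langle v\rangle}\mu(v)$. So at each wall

$$
|\Phi\mathcal Ea|\le|a|_\infty\sqrt{2\pi}\int_{\rm out}|v_\eta|\,\mu\,e^{C\alpha\langle v\rangle}e^{-\nu_0\tau}\,dv .
$$

Without the two exponentials, the factor multiplying $|a|_\infty$ equals $1$. If $|v|\le1$ and $|v_\eta|\ge\frac12$, the characteristic must cross the gap or reverse $V_\eta$ before it exits. Its speed and acceleration are bounded, so $\tau$ has a positive lower bound independent of $\alpha$. The factor is therefore at most $1-c+C\alpha$ for some $c>0$. ∎

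By (2.5), problem (2.1) reads $f=U+\mathcal E\Phi f$ with $U=\mathcal T(\mathcal Kf+S)$. Applying $\Phi$ and using Lemma 5.1, we obtain the equivalent form

$$
f=U+\mathcal J\Phi U,\qquad\mathcal J=\mathcal E\sum_{j\ge0}(\Phi\mathcal E)^j,\qquad\|\mathcal Ja\|\le C|a|_\infty .\tag{5.1}
$$

For the initial value problem with data $f_0$, extend $f$ and $S$ by zero to $t<0$, and add $\mathbf 1_{0<t<\tau}\,e^{-\Lambda(t)}f_0(X(t),V(t))$ to $U$.

By Lemma 2.1(c) and the smallness of $\alpha$ imposed after (2.3),

$$
\mathcal T\overline{\mathcal K}W\le\vartheta W\qquad\text{for }|v|\ge M+1.\tag{5.2}
$$

**Lemma 5.2.** *There is $T_0>0$ such that (2.1) with $f|_{t=0}=f_0$ has a unique bounded solution on $(0,T_0)$, and*

$$
\|f\|\le C(\|f_0\|+\|S\|_\nu).
$$

*The same bound holds for bounded subsolutions $f\ge0$, that is, when $(\partial_t+D+\nu)f\le\overline{\mathcal K}f+S$ and $f\le P_\gamma f$ on $\gamma_-$.*

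**Proof.** On $(0,T_0)$ the function $Y=\mathcal T(\mathbf 1_{t>0}\overline{\mathcal K}W)$ satisfies $Y\le CT_0\nu W$. Together with (5.2), this gives $Y\le\vartheta W$ for all $v$ when $T_0$ is small. Also $|\Phi Y|_\infty\le CT_0$, because $\ell>5$. So the right side of (5.1) is a contraction in $f$, with constant $\vartheta+CT_0<1$.

The operators $\mathcal T$, $\mathcal E$ and $\Phi$ preserve order. A subsolution therefore satisfies $f\le U+\mathcal J\Phi U$, with $\overline{\mathcal K}$ in place of $\mathcal K$, and the same estimate applies. ∎

Repeating this on successive intervals gives a unique linear solution that is bounded on every $(0,T)$.

### 5.2. A priori $L^\infty$ estimates

In the next three lemmas $t\in(-\infty,0)$. We identify each function with the everywhere defined representative given by (2.5). It is Lipschitz along every characteristic, so its restrictions to transversal hypersurfaces are its traces.

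**Lemma 5.3.** *Let $\alpha_n\to0$, $\|f_n\|+\|(\partial_t+D_{\alpha_n})f_n\|_\nu\le C$ and $f_n\rightharpoonup f$. Let $I\subset(-\infty,0)$ be an interval, and let $y_n:I\to[0,\eta_1]$ be bounded in $C^2$ and converge to $y$ in $C^1$. Then*

$$
f_n(t,y_n(t),v)\rightharpoonup f(t,y(t),v)\qquad\text{on }I\times\mathbb R^3.
$$

**Proof.** By density, it suffices to test with $\varphi(t,v)\in C_c^\infty$ supported in $\{v_\eta\ne\dot y(t)\}$. By a partition of unity in $t$, we may assume that, for large $n$, the points $y_n(t)+\sigma$ stay in $[0,\eta_1]$ on the support of $\varphi$ for all $\sigma\in\Sigma$. Here $\Sigma$ is one of the intervals $[0,\eta_1/4]$ and $[-\eta_1/4,0]$.

In the variable $\sigma=\eta-y_n(t)$, the transport operator is

$$
(v_\eta-\dot y_n)\partial_\sigma+\partial_t+H_n\cdot\nabla_v .
$$

Test the equation with $\varphi/(v_\eta-\dot y_n)$, which is bounded in $C^1$. As in Lemma 3.1, the functions

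$$
I_n(\sigma)=\iint f_n(t,y_n(t)+\sigma,v)\,\varphi(t,v)\,dv\,dt
$$

are uniformly Lipschitz on $\Sigma$. The corresponding function for $f$ and $y$ is also Lipschitz. Since $f_n\rightharpoonup f$, the $I_n$ converge to it in distributions, hence uniformly. Take $\sigma=0$. ∎

Taking $y_n\equiv0$ and $y_n\equiv\eta_1$ shows that the boundary condition passes to the limit. Thus, if $\alpha_n\to0$ and $\|S_n\|_\nu\to0$, any weak-$*$ limit of uniformly bounded solutions of (2.1) solves (2.1) with $\alpha=0$ and $S=0$. Zero mass is also preserved.

**Lemma 5.4.** *Let $f_n$ solve (2.1) with $\alpha_n\to0$, $\|S_n\|_\nu\to0$ and $\|f_n\|\le C$. If $f_n(\cdot+t_n)\rightharpoonup0$ for every sequence $t_n\le0$, then $\|f_n\|\to0$.*

**Proof.** We first show that $\mathcal T\mathcal Kf_n\to0$ uniformly on $\{|v|\le N\}$, for each $N$. Take any sequence of points in this set, and translate time so that they lie at $t=0$. Let $(X_n,V_n)$ be their backward characteristics. At these points $\mathcal T\mathcal Kf_n$ equals

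$$
\int_0^{\tau_n}\!\!\int e^{-\Lambda_n(s)}k(V_n(s),u)\,f_n(-s,X_n(s),u)\,du\,ds .\tag{5.3}
$$

By (2.3), the $V_n$ are uniformly bounded. Along a subsequence, $\tau_n\to\tau\in[0,\infty]$, and the characteristics converge in $C^1$ on each $[0,s_0]$ with $s_0<\tau$.

On such an interval, $e^{-\Lambda_n}k(V_n,\cdot)$ converges in $L^1((0,s_0);E)$ by Lemma 2.1(b). Also $f_n(-s,X_n(s),u)\rightharpoonup0$ by Lemma 5.3. The rest of (5.3) is at most $C\int_{s_0}^{\tau_n}e^{-\nu_0s}\,ds$. Letting $n\to\infty$ and then $s_0\uparrow\tau$ shows that (5.3) tends to zero. If $\tau=0$, this is immediate.

By this and (5.2), the function $U_n=\mathcal T(\mathcal Kf_n+S_n)$ satisfies, for every $N\ge M+1$,

$$
|U_n|\le o(1)\,W+\vartheta\|f_n\|\,W\,\mathbf 1_{|v|>N}.
$$

Hence $\|U_n\|\le\vartheta\|f_n\|+o(1)$. Since $N$ is arbitrary and $|v|W$ is integrable, also $|\Phi U_n|_\infty\to0$. Now (5.1) gives $\|f_n\|\le\vartheta\|f_n\|+o(1)$. ∎

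**Lemma 5.5.** *For small $\alpha$, every bounded solution of (2.1) on $(-\infty,0)$ with $m(f(t))\equiv0$ satisfies $\|f\|\le C\|S\|_\nu$.*

**Proof.** *Step 1. If $\alpha=0$ and $S=0$, then $f=0$.* By Lemma 2.4, $m(g^2)$ is bounded and non-increasing, and $\int_{-\infty}^0m(g\mathbf Lg)\,dt<\infty$.

Put $f_n=f(\cdot-n)$, and let $t_n\le0$. The dissipation is a non-negative continuous quadratic form, so it is weakly lower semicontinuous. Every weak-$*$ limit point of $f_n(\cdot+t_n)$ is therefore a solution with zero mass and zero dissipation. It vanishes by Lemma 2.4.

Lemma 5.4 gives $\|f_n\|\to0$, and then $\|g(\cdot-n)\|\to0$ by Lemma 2.4. So $m(g^2)$ tends to zero as $t\to-\infty$. Being non-negative and non-increasing, it vanishes.

*Step 2.* If the lemma fails, there are $\alpha_n\to0$ and zero-mass solutions with $\|f_n\|=1$ and $\|S_n\|_\nu\to0$. By Step 1, every weak-$*$ limit point of $f_n(\cdot+t_n)$ is zero, for any $t_n\le0$. Lemma 5.4 gives $\|f_n\|\to0$, a contradiction. ∎

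**Corollary 5.6.** *There are $\lambda_0,C_2>0$ such that, for small $\alpha$ and $0\le\lambda\le\lambda_0$, the solution of (2.1) on $(0,\infty)$ with $m(f_0)=0$ and $m(S(t))\equiv0$ satisfies*

$$
\|e^{\lambda t}f\|\le C_2\big(\|f_0\|+\|e^{\lambda t}S\|_\nu\big).
$$

**Proof.** By (2.4), $m(f(t))\equiv0$. Let $\zeta(t)=\min\{t/T_0,1\}$, and extend $\tilde f=\zeta e^{\lambda t}f$ by zero to $t<0$. It solves (2.1) on $(-\infty,T)$ with source

$$
\zeta e^{\lambda t}S+\zeta'e^{\lambda t}f+\lambda\tilde f .
$$

Apply Lemma 5.5, translated in time. The last term is absorbed if $\lambda_0$ is small. The middle term is supported in $(0,T_0)$, where Lemma 5.2 bounds $f$. Let $T\to\infty$. ∎

### 5.3. Proof of Theorem 1.2

Put $h_s=G_{st}-\rho\mu$, so that $\|h_s\|\le C_0\alpha$. The difference $f=G-G_{st}$ must solve (2.1) with initial value $f_0=G_0-G_{st}$ and source

$$
S(f)=Q(h_s,f)+Q(f,h_s)+Q(f,f).
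$$

This source has zero mass. By Lemma 2.1(a),

$$
\|e^{\lambda t}(S(f)-S(\tilde f))\|_\nu\le C(\alpha+\|f\|+\|\tilde f\|)\,\|e^{\lambda t}(f-\tilde f)\| .
$$

For small $\alpha$ and $\varepsilon_0$, Corollary 5.6 makes the solution map a contraction of the ball $\|e^{\lambda_0t}f\|\le2C_2\|f_0\|$. This gives existence and decay. The same estimate with $\lambda=0$ gives uniqueness among solutions with $\|f\|\le2C_2\varepsilon_0$.

Now let $G_0\ge0$. Put $G_-=\max\{-G,0\}$ and $h=G-\rho\mu$, so that $\|h\|\le C(\alpha+\varepsilon_0)$. Multiply the equation

$$
(\partial_t+D+\nu)G=Q_+(G,G)-Q_-(h,G)
$$

by $-\mathbf 1_{G<0}$. Using $|G|\le\rho\mu+|h|$, we get

$$
\begin{aligned}
(\partial_t+D+\nu)G_-&\le Q_+(|G|,G_-)+Q_+(G_-,|G|)+Q_-(|h|,G_-)\\
&\le\overline{\mathcal K}G_-+C(\alpha+\varepsilon_0)\|G_-\|\,\nu W .
\end{aligned}
$$

Also $G_-\le P_\gamma G_-$ on $\gamma_-$, and $G_-|_{t=0}=0$. On $(0,T_0)$, Lemma 5.2 gives $\|G_-\|\le C(\alpha+\varepsilon_0)\|G_-\|$. So $G_-=0$ there if $\alpha$ and $\varepsilon_0$ are small, and then for all $t$ by repetition.

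Finally, decrease $\alpha_*$ so that $C_0\alpha_*\le\varepsilon_0$. Then $G_0=\rho\mu$ is admissible, and $G_{st}=\lim_{t\to\infty}G(t)\ge0$. ∎

## Appendix A. Estimates for the collision operator

**Proof of Lemma 2.1.** We use Carleman's variables [7]. Write $v'=v+y$ and $v_*'=v+z$, so that $y\perp z$ and $v_*=v+y+z$. The map $(v_*,\omega)\mapsto(y,z)$ is two-to-one, with $dv_*\,d\omega=|y|^{-2}dz\,dy$ on each sheet and $|\cos\theta|=|y|/|y+z|$. Hence

$$
Q_+(F_1,F_2)(v)=\int_{\mathbb R^3}\int_{y^\perp}b(y,z)F_1(v+z)F_2(v+y)\,\frac{dz\,dy}{|y|},\qquad0\le b\le2b_1|y+z|^{\gamma-1}.\tag{A.1}
$$

The measure $|y|^{-1}dz\,dy=\delta(y\cdot z)\,dy\,dz$ is symmetric in $y$ and $z$. Moreover,

$$
|y+z|^{\gamma-1}\le\min\{|y|^{\gamma-1},|z|^{\gamma-1}\},\qquad|v+y|^2+|v+z|^2=|v|^2+|v_*|^2\ge|v|^2 .
$$

For a radial function $Y\ge0$ and any plane $\Pi$, polar coordinates in $\Pi$ give

$$
\int_{\Pi\cap\{|u|\ge r\}}Y\le Y^\sharp(r):=2\pi\int_r^\infty Y(s)\,s\,ds .
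$$

With $\widetilde W=\sqrt\mu\,W$, we have

$$
W^\sharp(r)=\frac{2\pi}{\ell-2}\langle r\rangle^{2-\ell},\qquad\widetilde W^\sharp(r)\le4\pi\widetilde W(r).
$$

Also, splitting the integral at $|v-u|=\langle v\rangle/2$ shows that

$$
\int|v-u|^{\gamma-2}W(u)\,du\le C\langle v\rangle^{\gamma-2}.\tag{A.2}
$$

(a) The bound $Q_-(W,W)\le C\nu W$ is immediate. For the gain term, replace $b$ by its symmetric upper bound. By symmetry, at the cost of a factor $2$, we may assume that $|v+z|\ge|v|/\sqrt2$. Then

$$
Q_+(W,W)\le C\,W^\sharp(|v|/\sqrt2)\int|v-u|^{\gamma-2}W(u)\,du\le C\langle v\rangle^{\gamma-\ell}.
$$

(b) By (A.1) and the symmetry of the measure, $\mathcal Kf(v)=\int\tilde k(v,y)f(v+y)\,dy$. The two gain terms contribute integrals of $\mu(v+\cdot)$ over $y^\perp$, against weights independent of $v$ and bounded by $C|y|^{\gamma-2}$. The loss term contributes $-\rho b_0|y|^\gamma\mu(v)$.

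So $\tilde k$ is continuous in $v$ for fixed $y\neq0$, and it is dominated by $C(|y|^{\gamma-2}+|y|^\gamma)\in E$. Dominated convergence and the continuity of translations in $E$ prove (b), with $k(v,u)=\tilde k(v,u-v)$.

(c) Put $r=(|v|^2-|u|^2)_+^{1/2}$, so that $\langle v\rangle\le\langle u\rangle\langle r\rangle$. Integrating first over the plane that carries $Y$, we get

$$
Q_+(Y,\mu)+Q_+(\mu,Y)\le4b_1\int|v-u|^{\gamma-2}\mu(u)\,Y^\sharp(r)\,du .\tag{A.3}
$$

For $Y=W$, the region $|u|>|v|/2$ contributes an exponentially small term. On $|u|\le|v|/2$, dominated convergence applies, since $\langle r\rangle^{2-\ell}\le\langle u\rangle^{\ell-2}\langle v\rangle^{2-\ell}$. The right side of (A.3) is therefore

$$
\Big(\frac{8\pi b_1}{\ell-2}+o(1)\Big)|v|^{\gamma-\ell}\qquad\text{as }|v|\to\infty .
$$

For $Y=\widetilde W$, we have $\widetilde W^\sharp(r)\le C\widetilde W(v)/\widetilde W(u)$ and $\mu/\widetilde W\le CW$. By (A.2), the right side of (A.3) is at most $C\langle v\rangle^{\gamma-2}\widetilde W(v)$.

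In both cases $Q_-(Y,\mu)\le C\langle v\rangle^\gamma\mu=o(\nu Y)$. Since $\nu/|v|^\gamma\to\rho b_0$, we conclude that

$$
\limsup_{|v|\to\infty}\frac{\overline{\mathcal K}W}{\nu W}\le\frac{8\pi b_1}{b_0(\ell-2)}<1,\qquad\lim_{|v|\to\infty}\frac{\overline{\mathcal K}\widetilde W}{\nu\widetilde W}=0 .
$$

This proves (c). ∎
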